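\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Smooth Splines on Hexahedral Meshes]{Geometric Decompositions of the Cube and the Approximation Order of Smooth Splines on Hexahedral Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the approximation order of $C^m$ isogeometric splines on unstructured trilinear hexahedral meshes in general position. For degree $k\geq 5m+1$, the order in $W^{j,q}$ under uniform refinement is exactly $k+1-m-j+1/q$. Thus the optimal order is missed in $L^2$ and in the energy norm, however large the degree. The approximant is assembled from normal jets whose orders double as the dimension of the face drops. The same construction shows that, for every regular NURBS multi-patch geometry in every dimension, the loss of order is bounded independently of $k$.
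\end{abstract}

\keywords{Isogeometric analysis, hexahedral mesh, smooth spline, approximation order, geometric decomposition}
\subjclass[2020]{41A15, 41A25, 65D07, 65N30}
\maketitle

\section{Introduction}
Hu, Lin and Wu \cite{HLW} constructed $C^m$ finite elements on simplicial meshes of any dimension. Chen and Huang \cite{CH} explained the construction by cutting the simplicial lattice into tubes around the faces, with radii that double each time the dimension of the face drops. We use this idea for a problem that neither paper treats: how well do $C^m$ tensor-product splines approximate on an unstructured hexahedral mesh?

Let $\Omega\subset\mathbb R^n$ be a conforming union of patches $T=F_T([0,1]^n)$, each refined uniformly with mesh size $h$. The isogeometric space $V^m_{k,\rho}$ consists of the $C^m$ functions whose pullbacks are splines of degree $k$ and regularity $\rho$ in each variable. Without conditions between the patches, the error in $W^{j,q}$ has the optimal order $k+1-j$. The difficulty is that derivatives of $F_T^{-1}$ enter the smoothness conditions, while the pullbacks must remain piecewise polynomial.

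For $C^1$ splines on bilinear patches in the plane, the optimal order survives \cite{BS,KST}. The natural analogue in space is a mesh of trilinear patches. Bases for two such patches were found by Birner, J\"uttler and Mantzaflaris \cite{BJM1} and by Birner and Kapl \cite{BK}. Kapl and Vitrih \cite{KV3} treated several patches. The approximation power was explored numerically in \cite{BJM2,BK,KV3}, and a loss of order was observed and explained for low degrees in \cite{BJM2}. To our knowledge, no convergence rate has been proved on general trilinear multi-patch volumes, even for $m=1$, and it has been open whether a high degree restores the optimal order.

We answer both questions. Let $m\geq1$, $k\geq5m+1$ and $m\leq\rho\leq k-4m-1$. For any hexahedral mesh with an interior face and with vertices in general position, we prove
\begin{equation}\label{intro:sharp}
\inf_{v\in V^m_{k,\rho}}\|u-v\|_{W^{j,q}(\Omega)}\leq C h^{k+1-m-j+1/q}\|u\|_{C^{k+1}(\overline\Omega)}
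\end{equation}
for $0\leq j\leq m+1$ and $1\leq q\leq\infty$. We also prove that the exponent cannot be raised, already for one polynomial $u$ of degree $k+1$. There is no restriction on the valences of edges or vertices. For $C^1$ splines, the order is therefore $k+\frac12$ in $L^2$ and $k-\frac32$ in $H^2$, in place of $k+1$ and $k-1$. The general position assumption is explicit; see Section~\ref{sec:3d}.

For \eqref{intro:sharp} we attach to each $\ell$-dimensional face its normal derivatives up to order
\begin{equation}\label{eq:radii}
r_\ell=2^{n-1-\ell}m\quad(0\leq\ell\leq n-1),\qquad r_n=0,
\end{equation}
written in a chart adapted to that face. The doubling makes the data on different faces independent. For the lower bound we show that $C^m$ continuity forces the $m$-th physical derivatives to have degree $k-m$ along an interface. This produces a differential identity which every spline satisfies and smooth functions do not.

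The construction is not limited to trilinear maps. For any $n\geq2$ and any regular rational parametrizations, we obtain \eqref{intro:sharp} with the loss $m$ replaced by a number $c$ that does not depend on $k$. This holds once $k$ and $k-\rho$ are large enough, and needs no reparametrization.

Several ingredients have planar precedents. Lowering the degree of the transversal data, and detecting a loss of order by counting degrees in the gluing relation, go back to \cite{BS} and to Collin, Sangalli and Takacs \cite{CST}. Planar $C^m$ spaces are constructed in \cite{KV2}. Our lower bound resembles the loss found by de Boor and DeVore \cite{BD} for splines of total degree on rectangular grids. Other approaches change the problem, by using singular parametrizations \cite{Peters} or approximate smoothness \cite{WT}. A survey is \cite{HSTT}.

Section~\ref{sec:cube} contains an extension lemma on the cube. Section~\ref{sec:jets} applies it to jets on a multi-patch domain. The sharp order in three dimensions is proved in Section~\ref{sec:3d}, and arbitrary dimensions and geometries are treated in Section~\ref{sec:nd}.

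\section{Cubical Lattice}\label{sec:cube}
\subsection{Splines on the cube}
Let $Q_\ell=[0,1]^\ell$ and $h=1/N$. For $0\leq\rho<k$, let $S_{k,\rho}(Q_1)$ be the space of $C^\rho$ splines of degree at most $k$ with breakpoints $ih$. Its $\ell$-fold tensor product is $S_{k,\rho}(Q_\ell)$, and $S_{k,\rho}(Q_0)=\mathbb R$. The cells of the grid are called \emph{elements}, and derivatives are taken elementwise. A point is \emph{regular} if none of its coordinates is an interior breakpoint. At a regular point a spline has a well-defined polynomial germ. Constants $C$ never depend on $h$ or on the function being approximated.

We use inverse inequalities for polynomials on an element. We also use a standard quasi-interpolant $\Pi$ with values in $S_{k,\rho}(Q_\ell)$ \cite[Chapter 12]{Sch}, which satisfies
\begin{equation}\label{eq:Pi}
\|\partial^\alpha(\varphi-\Pi\varphi)\|_\infty\leq Ch^{t-|\alpha|}\|\varphi\|_{C^t},\qquad |\alpha|\leq t\leq k+1.
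\end{equation}

Assume $N\geq k+2$. For $0\leq i\leq k$, expand $x^i$ in the B-splines of $S_{k,\rho}(Q_1)$ and keep the $k+1$ terms that are nonzero on $(0,h)$. The resulting spline $\chi_i$ satisfies
\begin{equation}\label{eq:chi}
\chi_i=x^i\text{ on }[0,h],\qquad \chi_i=0\text{ on }[(k+1)h,1],\qquad\|\chi_i\|_\infty\leq Ch^i.
\end{equation}
For a multi-index $\gamma$, write $\chi_\gamma(x)=\prod_a\chi_{\gamma_a}(x_a)$.

\subsection{Distance to a face}
Given an $i$-dimensional face $e$ of $Q_\ell$, we use a symmetry of the cube to write $x=(x',x'')\in Q_i\times Q_{\ell-i}$ with $e=\{x''=0\}$. The Bernstein polynomials are indexed by the lattice $\{0,\ldots,k\}^\ell$. Following \cite{CH}, put
\[
\dist(\alpha,e)=|\alpha''|,\qquad D(e,\sigma)=\{\alpha:\dist(\alpha,e)\leq\sigma\}.
\]
The coefficients in the tube $D(e,\sigma)$ determine the derivatives of order at most $\sigma$ on $e$. If two faces meet, then
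\[
D(e,\sigma)\cap D(e_1,\sigma_1)\subseteq D(e\cap e_1,\sigma+\sigma_1).
\]
With doubling radii, the tubes of two faces that meet, neither containing the other, therefore overlap only inside the tube of a smaller face.

Changes of chart do not preserve the lattice, so we need this principle in terms of orders of vanishing. Let $I_z$ be the ideal of smooth germs at $z$ that vanish at $z$. Let $I_e$ be the ideal of those that vanish on the affine hull of $e$.

\subsection{Extension from the boundary}
\begin{lemma}\label{lem:ext}
Let $\sigma_0,\ldots,\sigma_{\ell-1}$ be nonnegative integers with $\sigma_0\leq k$ and $\sigma_{i-1}\geq2\sigma_i$. For every proper face $e$ of $Q_\ell$, let $H_e$ consist of one smooth function near each element of $e$. Writing $i=\dim e$ and $i'=\dim e'$, assume:
\begin{enumerate}
\item[(a)] $\partial_{x''}^\gamma H_e|_e\in S_{k,\rho}(Q_i)$ for $|\gamma|\leq\sigma_i$;
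\item[(b)] $H_e-H_{e'}\in I_e^{\sigma_i+1}+I_z^{\sigma_{i'}+1}$ for every face $e'\subsetneq e$ and every regular $z\in e'$.
\end{enumerate}
Then for each $s^0\in S_{k,\rho}(Q_\ell)$ there is $s\in S_{k,\rho}(Q_\ell)$ such that
\begin{equation}\label{eq:match}
s-H_e\in I_z^{\sigma_i+1}\quad\text{for every $e$ and every regular }z\in e.
\end{equation}
The difference $s-s^0$ is supported within distance $(k+1)h$ of $\partial Q_\ell$. Moreover, if $|\partial_{x''}^\gamma(H_e-s^0)|\leq\eta h^{-|\gamma|}$ on $e$ for all $e$ and $|\gamma|\leq\sigma_i$, then $\|s-s^0\|_\infty\leq C\eta$.
\end{lemma}
\begin{proof}
Start from $s=s^0$ and treat $i=0,\ldots,\ell-1$ in turn. Suppose \eqref{eq:match} holds on all faces of dimension less than $i$. For each $i$-face $e$, define
\[
a_\gamma(x')=\frac1{\gamma!}\partial_{x''}^\gamma(H_e-s)(x',0),\qquad
c_e=\sum_{|\gamma|\leq\sigma_i}a_\gamma(x')\chi_\gamma(x'').
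\]
By (a), $c_e\in S_{k,\rho}(Q_\ell)$. By \eqref{eq:chi}, $s+c_e$ satisfies \eqref{eq:match} on $e$.

Let $e_1\neq e$ be a face of dimension $j\leq i$, and let $z=(z',z'')\in e_1$ be regular. We claim that $c_e\in I_z^{\sigma_j+1}$. If $e_1\cap e=\varnothing$, then some coordinate of $z''$ equals $1$, and $c_e$ vanishes near $z$. Otherwise $e'=e_1\cap e$ has dimension $i'<i$ and contains the regular point $(z',0)$. The induction hypothesis on $e'$ and (b) show that
\[
a_\gamma\text{ vanishes at $z'$ to order at least }\sigma_{i'}+1-|\gamma|.
\]
If $e_1=e'$, then $z''=0$, and $\chi_\gamma$ supplies the missing $|\gamma|$ orders. If $e_1\neq e'$, then both $i$ and $j$ exceed $i'$. Hence $\sigma_{i'}\geq\sigma_i+\sigma_j$, and $a_\gamma$ itself vanishes to order at least $\sigma_j+1$. This proves the claim.

Thus $s+\sum_ec_e$ satisfies \eqref{eq:match} on all faces of dimension at most $i$. The statement on the support follows from \eqref{eq:chi}. Finally, if $\|s-s^0\|_\infty\leq C\eta$ before this step, an inverse inequality gives $\|a_\gamma\|_\infty\leq C\eta h^{-|\gamma|}$. Then $\|c_e\|_\infty\leq C\eta$ by \eqref{eq:chi}.
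\end{proof}

\section{Jets on Multi-Patch Domains}\label{sec:jets}
\subsection{Multi-patch domains}
A \emph{patch} is a set $T=F_T(Q_n)\subset\mathbb R^n$, where $F_T=P_T/W_T$ with $P_T$ and $W_T$ polynomial and $W_T>0$ on $Q_n$. We require that $F_T$ be injective on $Q_n$ and that $\det DF_T$ have no zero there. A \emph{mesh} is a finite family of patches, any two of which are disjoint or meet in one common proper face. On that face the two parametrizations must agree up to a symmetry of the cube. Each $\ell$-dimensional face $f$ thus has a parametrization $F_f:Q_\ell\to f$, which defines its elements and regular points. Let $\Omega$ be the interior of the union of the patches.

For $1\leq m\leq\rho<k$, the space $V^m_{k,\rho}$ consists of all $v$ such that
\begin{itemize}
\item $v\circ F_T\in S_{k,\rho}(Q_n)$ for every $T$;
\item the derivatives of $v|_T$ and $v|_{T'}$ of order at most $m$ agree on $T\cap T'$.
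\end{itemize}
It is contained in $W^{m+1,\infty}(\Omega)$, and it grows as $\rho$ decreases.

\subsection{Charts and jets}
Fix the radii \eqref{eq:radii} and an integer $p$ with $r_0\leq p<k$. For each face $f$ of dimension $\ell$, $0\leq \ell\leq n$, choose:
\begin{itemize}
\item a \emph{chart} $\Phi_f(x,y)$, that is, a diffeomorphism defined near $Q_\ell\times\{0\}$ in $\mathbb R^\ell\times\mathbb R^{n-\ell}$ with $\Phi_f(x,0)=F_f(x)$;
\item a smooth positive \emph{weight} $\omega_f$ on $Q_\ell$;
\item for $\beta\in\mathbb N^{n-\ell}$ with $|\beta|\leq r_\ell$, a space $\mathbb S_{f,\beta}=S_{k_{f,\beta},\rho_{f,\beta}}(Q_\ell)$ with $p-|\beta|\leq k_{f,\beta}\leq k$.
\end{itemize}
The charts and weights do not depend on $h$. For a patch we always take $\Phi_T=F_T$, $\omega_T=1$ and $\mathbb S_{T,0}=S_{k,\rho}(Q_n)$.

A \emph{jet} on $f$ is a family $g_{f,\beta}\in\omega_f\mathbb S_{f,\beta}$, $|\beta|\leq r_\ell$. On a vertex this is just a family of numbers. At each regular point of $f$, a jet defines the smooth germ
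\[
G_f=\Big(\sum_{|\beta|\leq r_\ell}g_{f,\beta}(x)y^\beta\Big)\circ\Phi_f^{-1}.
\]
For a face $e\subsetneq f$ of dimension $i$, we read $G_e$ in the chart of $f$ by setting
\begin{equation}\label{eq:H}
H_{e,\beta}=\frac1{\beta!\,\omega_f}\,\partial_y^\beta(G_e\circ\Phi_f)(\cdot,0).
\end{equation}
The choices above are called \emph{admissible} if, for all $e\subsetneq f$ and all jets on $e$,
\begin{equation}\label{eq:adm}
\partial_{x''}^\gamma H_{e,\beta}|_e\in S_{k_{f,\beta},\rho_{f,\beta}}(Q_i)\qquad\text{for }|\beta|\leq r_\ell,\ |\beta|+|\gamma|\leq r_i.
\end{equation}
This is automatic when $e$ is a vertex.

\subsection{Approximation by compatible jets}
\begin{theorem}\label{th:jets}
Suppose there is an admissible choice of charts, weights and spaces. Let $h\leq1/(k+2)$. For every $u\in C^{k+1}(\mathbb R^n)$ there is $v\in V^m_{k,\rho}$ with
\[
\|u-v\|_{W^{j,q}(\Omega)}\leq Ch^{p+1-j+1/q}\|u\|_{C^{k+1}(\overline\Omega)},\qquad0\leq j\leq m+1,\quad1\leq q\leq\infty.
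\]
\end{theorem}
\begin{proof}
Normalize $\|u\|_{C^{k+1}(\overline\Omega)}=1$, and put $u_{f,\beta}=\partial_y^\beta(u\circ\Phi_f)(\cdot,0)/\beta!$. By induction on $\ell=\dim f$, we construct jets such that
\begin{align}
&G_f-G_e\in I_f^{r_\ell+1}+I_z^{r_i+1}&&\text{for }e\subsetneq f,\ i=\dim e,\ z\in e\text{ regular},\label{eq:compat}\\
&\|\partial^\alpha(g_{f,\beta}-u_{f,\beta})\|_\infty\leq Ch^{p+1-|\alpha|-|\beta|}&&\text{for }|\alpha|+|\beta|\leq p+1.\label{eq:err}
\end{align}
Here $I_f$ is the ideal of germs vanishing on $\Phi_f(\{y=0\})$, so $I_T=0$ for a patch. On vertices take $g_{f,\beta}=u_{f,\beta}$.

Let $\ell\geq1$ and fix $\beta$ with $|\beta|\leq r_\ell$. We apply Lemma~\ref{lem:ext} in $\mathbb S_{f,\beta}$ to
\[
\sigma_i=r_i-|\beta|,\qquad H_e=H_{e,\beta},\qquad s^0=\Pi(u_{f,\beta}/\omega_f).
\]
These orders are nonnegative, and they satisfy $\sigma_{i-1}\geq2\sigma_i$ and $\sigma_0\leq p-|\beta|\leq k_{f,\beta}$. Hypothesis (a) is \eqref{eq:adm}. For (b), take \eqref{eq:compat} for the pair $e'\subsetneq e$, pull it back by $\Phi_f$, apply $\partial_y^\beta$, and put $y=0$. Each power of an ideal drops by at most $|\beta|$, which gives (b).

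Let $s$ be the resulting spline, and set $g_{f,\beta}=\omega_fs$. Then \eqref{eq:compat} follows from \eqref{eq:match} and Taylor's formula in $y$.

By \eqref{eq:err} on $e$ and the chain rule, the derivatives of $G_e-u$ of order $t\leq r_i$ are $O(h^{p+1-t})$ at regular points of $e$. Together with \eqref{eq:Pi}, this allows $\eta=Ch^{p+1-|\beta|}$ in Lemma~\ref{lem:ext}. An inverse inequality now gives
\begin{equation}\label{eq:corr}
\|\partial^\alpha(s-s^0)\|_\infty\leq Ch^{p+1-|\alpha|-|\beta|}.
\end{equation}
With \eqref{eq:Pi} this proves \eqref{eq:err} on $f$ and completes the induction.

Define $v$ by $v\circ F_T=g_{T,0}$. Suppose $T\cap T'=e$ has dimension $i$. By \eqref{eq:compat}, the derivatives of $v|_T$ and of $v|_{T'}$ of order at most $r_i$ equal those of $G_e$ at regular points of $e$. Since $r_i\geq m$ and $\rho\geq m$, the derivatives of order at most $m$ agree on all of $e$ by continuity. Hence $v\in V^m_{k,\rho}$.

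On each patch, the derivatives of order at most $j$ of $u\circ F_T-s^0$ are $O(h^{k+1-j})$ by \eqref{eq:Pi}. Those of $s-s^0$ are $O(h^{p+1-j})$ by \eqref{eq:corr}, and they are supported in a set of measure $O(h)$. As $k\geq p+1$, the estimate follows.
\end{proof}

\section{Smooth Splines in Three Dimensions}\label{sec:3d}
In this section $n=3$ and all $F_T$ are trilinear. Edges are then straight, and a two-dimensional face has the form
\[
F_f(x_1,x_2)=a_0+x_1a_1+x_2a_2+x_1x_2a_3.
\]
We call $f$ \emph{twisted} if its four vertices are not coplanar, that is, if $a_1,a_2,a_3$ are linearly independent. It is a parallelogram if $a_3=0$. In these two cases there are affine coordinates $X$ of $\mathbb R^3$ in which
\begin{equation}\label{eq:saddle}
F_f(x_1,x_2)=(x_1,x_2,\varepsilon x_1x_2),
\end{equation}
with $\varepsilon=1$ and $\varepsilon=0$, respectively. A two-dimensional face shared by two patches is called an \emph{interface}.

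\subsection{The upper bound}
\begin{theorem}\label{th:upper}
Assume that every interface is twisted or a parallelogram. Let $k\geq5m+1$, $m\leq\rho\leq k-4m-1$ and $h\leq1/(k+2)$. Then \eqref{intro:sharp} holds for all $u\in C^{k+1}(\mathbb R^3)$, $0\leq j\leq m+1$ and $1\leq q\leq\infty$.
\end{theorem}
\begin{proof}
Put $p=k-m\geq4m+1$. We may assume $\rho=p-3m-1$. The radii are $(r_0,r_1,r_2)=(4m,2m,m)$. Take all weights equal to $1$, affine charts at vertices, and the following charts and spaces:
\[
\begin{array}{l|l|l}
\text{face}&\text{chart}&\mathbb S_{f,\beta}\\\hline
\text{edge}&\text{affine}&S_{p-|\beta|,\,p-|\beta|-1}\\
\text{interface}&(x_1,x_2,\varepsilon x_1x_2+y)&S_{p-\beta,\,p-2m-1}\\
\text{boundary quadrilateral of }T&F_T&S_{p,\,p-2m-1}
\end{array}
\]
By Theorem~\ref{th:jets}, it suffices to check \eqref{eq:adm}.

\emph{From an edge $e$.} Since the chart is affine, the components of $D^tG_e$ along $e$ lie in $S_{p-t,p-t-1}$ for $t\leq2m$. The chart $\Phi_f$ of any $f\supsetneq e$ is trilinear. By the chain rule, a derivative of $G_e\circ\Phi_f$ of order at most $2m$ is a sum of terms
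\[
D^tG_e(w_1,\ldots,w_t),\qquad t\leq2m,
\]
where the vectors $w_a$ are derivatives of $\Phi_f$ and have degree at most $1$ along $e$. Each term belongs to $S_{p,p-2m-1}$. This settles the cases where $f$ is a patch or a boundary quadrilateral. If $f$ is an interface, then $\partial_y\Phi_f$ is constant. Hence $\beta$ of the vectors $w_a$ are constant, and the degree is at most $p-\beta$, as required.

\emph{From a quadrilateral $e$ to a patch $T$.} For a boundary quadrilateral the two charts coincide, and \eqref{eq:adm} is immediate. For an interface, write $F_T=F_e+x_3d$ with $d=(d_1,d_2,d_3)$ bilinear in $(x_1,x_2)$, using the coordinates \eqref{eq:saddle}. Then
\begin{gather*}
G_e\circ F_T=\sum_{\beta=0}^mg_{e,\beta}(x_1+x_3d_1,\,x_2+x_3d_2)\,Y^\beta,\\
Y=x_3(d_3-\varepsilon x_1d_2-\varepsilon x_2d_1)-\varepsilon x_3^2d_1d_2.
\end{gather*}
For $\gamma\leq m$, the coefficient of $x_3^\gamma$ is a sum of terms
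\[
\partial^\alpha g_{e,\beta}(x_1,x_2)\,d_1^{\alpha_1}d_2^{\alpha_2}\,P,\qquad|\alpha|+\beta\leq\gamma,
\]
where $P$ is a polynomial of degree at most $2\beta$ in each variable. The degree of such a term in $x_1$ is at most
\[
(p-\beta-\alpha_1)+|\alpha|+2\beta=p+\alpha_2+\beta\leq p+m=k,
\]
and likewise in $x_2$. Its regularity is at least $p-2m-1-|\alpha|\geq\rho$.
\end{proof}

\subsection{Derivatives on an interface}
Let $f$ be an interface between patches $T^\pm$, parametrized as
\[
F^\pm(x)=F_f(x_1,x_2)+x_3d^\pm(x_1,x_2).
\]
Put $t_1=\partial_1F_f=a_1+x_2a_3$ and $t_2=\partial_2F_f=a_2+x_1a_3$. The Jacobians
\[
J^\pm(x_1,x_2)=\det(t_1,t_2,d^\pm)
\]
have degree at most $2$ in $x_1$. We call $f$ \emph{general} if their resultant, as quadratics in $x_1$, is not the zero polynomial in $x_2$. Equivalently, for all but finitely many $x_2$, the polynomials $J^\pm(\cdot,x_2)$ have no common complex root, and at least one of them has degree $2$.

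\begin{lemma}\label{lem:generic}
A general interface is twisted. For a fixed combinatorial mesh, all interfaces are general unless the vertex positions lie in a proper algebraic subset.
\end{lemma}
\begin{proof}
If $f$ is planar, then $t_1\times t_2=\kappa\,a_1\times a_2$ with $\kappa$ affine in $x_1$. Thus $J^\pm=\kappa\,(a_1\times a_2)\cdot d^\pm$. Either $\kappa$ gives a common root, or both degrees are less than $2$. So $f$ is not general.

The coefficients of the resultant are polynomials in the positions of the twelve distinct vertices of $T^+\cup T^-$. It remains to find one configuration for which they do not all vanish. For $0<\delta<1$, take
\[
F^+=(x_1,\ x_2+\delta x_1x_3,\ \delta x_1x_2+x_3),\qquad F^-=(x_1,\ x_2,\ \delta x_1x_2-x_3).
\]
Then $J^+=1-\delta^2x_1^2$ and $J^-=-1$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $f$ be general and $v\in V^m_{k,\rho}$. For $0\leq i\leq m$, on each element of $f$, the components of $(D^iv)\circ F_f$ are polynomials in $x_1$ of degree at most $k-i$.
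\end{lemma}
\begin{proof}
By continuity it suffices to consider a value of $x_2$ at which the resultant is nonzero. On the given element, $(D^iv)\circ F_f$ is a rational function of $x_1$. It is the same whether computed from $T^+$ or from $T^-$.

We use induction on $i$, the case $i=0$ being clear. For $|\theta|=i$, the chain rule at $x_3=0$ gives
\[
\partial^\theta(v\circ F^\pm)=D^iv\big(t_1^{\theta_1},t_2^{\theta_2},(d^\pm)^{\theta_3}\big)+\sum_{b<i}D^bv(w_1,\ldots,w_b).
\]
Here exponents denote repeated arguments, and the last sum runs over finitely many lists of partial derivatives $w_a$ of $F^\pm$.

Since $\partial_1^2F^\pm=0$, exactly $\theta_1$ of the $w_a$ in a nonzero term involve $\partial_1$. These are independent of $x_1$, and the others have degree at most $1$. By induction each term of the sum has degree at most $(k-b)+(b-\theta_1)=k-\theta_1$. So does the left side. Therefore, for both signs,
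\begin{equation}\label{eq:frame}
D^iv\big(t_1^{\theta_1},t_2^{\theta_2},(d^\pm)^{\theta_3}\big)\text{ is a polynomial in $x_1$ of degree at most }k-\theta_1.
\end{equation}

At every $x_1\in\mathbb C$, one of the two triples $(t_1,t_2,d^\pm)$ is a basis. By \eqref{eq:frame}, $(D^iv)\circ F_f$ has no pole, and so it is a polynomial. Now choose a sign for which $J^\pm$ has degree $2$. As $x_1\to\infty$, the triple $(t_1,t_2/x_1,d^\pm/x_1)$ tends to a basis. By \eqref{eq:frame}, the components of $D^iv$ in this frame are
\[
O(|x_1|^{k-\theta_1-\theta_2-\theta_3})=O(|x_1|^{k-i}).\qedhere
\]
\end{proof}

\subsection{The lower bound}
\begin{theorem}\label{th:lower}
Assume that the mesh has a general interface. Let $k\geq2m$ and $m\leq\rho<k$. There are a polynomial $u$ of degree $k+1$ and constants $c_0,h_0>0$ such that, for $h\leq h_0$,
\[
\inf_{v\in V^m_{k,\rho}}\|u-v\|_{W^{j,q}(\Omega)}\geq c_0\,h^{k+1-m-j+1/q},\qquad0\leq j\leq m+1,\quad1\leq q\leq\infty.
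\]
\end{theorem}
\begin{proof}
Let $f$ be a general interface. Use the coordinates \eqref{eq:saddle} with $\varepsilon=1$, and put $p=k-m\geq m$. For a function $\varphi$ on $T^+$, write $\varphi_i=(\partial_{X_3}^i\varphi)\circ F_f$.

In the chart $(x_1,x_2,x_1x_2+y)$, the constant vector field $\partial_{X_2}+s\partial_{X_3}$ becomes $\partial_{x_2}+(s-x_1)\partial_y$. Hence, for each $s\in\mathbb R$,
\begin{equation}\label{eq:binomial}
\big((\partial_{X_2}+s\partial_{X_3})^m\varphi\big)\circ F_f=\sum_{i=0}^m\binom mi(s-x_1)^i\,\partial_2^{m-i}\varphi_i.
\end{equation}
Apply $\partial_1^{p+1}$, and afterwards put $s=x_1$. The right side becomes
\[
\mathcal L\varphi=\sum_{i=0}^m\kappa_i\,\partial_2^{m-i}\partial_1^{p+1-i}\varphi_i,\qquad
\kappa_i=(-1)^i\binom mi\frac{(p+1)!}{(p+1-i)!}.
\]
For $v\in V^m_{k,\rho}$, the left side of \eqref{eq:binomial} has degree at most $p$ in $x_1$, by Lemma~\ref{lem:degree}. Thus $\mathcal Lv=0$ on every element of $f$. On the other hand,
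\[
u=X_1^{p+1}X_2^m\quad\text{satisfies}\quad\mathcal Lu=m!\,(p+1)!.
\]

Let $E=u-v$. The function $E_i$ belongs to $C^{m-i}(Q_2)$ and is smooth on each closed element. So its $x_2$-derivatives of order at most $m-i$ agree across the grid lines $x_2=\text{const}$. Differentiating along these lines shows that the same holds for $\partial_1^{p+1-i}E_i$. Fix $\psi\in C_c^\infty((0,1)^2)$ with integral $1$. Integration by parts in $x_2$ alone gives
\begin{equation}\label{eq:weak}
m!\,(p+1)!=\sum_{i=0}^m(-1)^{m-i}\kappa_i\int_{Q_2}\partial_1^{p+1-i}E_i\;\partial_2^{m-i}\psi.
\end{equation}
By the chain rule, the integrands are bounded in terms of the derivatives of $\widehat E=E\circ F^+$ of order at most $p+1$.

Let $K$ be one of the $h^{-2}$ elements of $Q_3$ adjacent to $\{x_3=0\}$. Let $\pi$ be a Taylor polynomial of degree $k$ of $u\circ F^+$ on $K$. The derivatives of $u\circ F^+-\pi$ of order $b\leq k$ are $O(h^{k+1-b})$. Apply an inverse inequality to the polynomial $\pi-v\circ F^+$. As $j\leq p+1\leq k$, we obtain
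\[
\max_{|\theta|\leq p+1}\|\partial^\theta\widehat E\|_{L^\infty(K)}\leq C\big(h^{j-p-1-3/q}\|\widehat E\|_{W^{j,q}(K)}+h^m\big).
\]
Insert this in \eqref{eq:weak} and sum over $K$. H\"older's inequality gives
\[
1\leq C\big(h^{j-p-1-1/q}\|E\|_{W^{j,q}(T^+)}+h^m\big).
\]
The last term is absorbed when $h$ is small.
\end{proof}

Lemma~\ref{lem:generic} and Theorems~\ref{th:upper} and~\ref{th:lower} combine to give the main result.

\begin{theorem}\label{th:main}
Consider a trilinear hexahedral mesh in which all interfaces are twisted or parallelograms, and at least one is general. For any combinatorial mesh with an interface, this holds for vertex positions outside a proper algebraic subset. Let $m\geq1$, $k\geq5m+1$ and $m\leq\rho\leq k-4m-1$. Then, for $0\leq j\leq m+1$ and $1\leq q\leq\infty$, the approximation order of $V^m_{k,\rho}$ in $W^{j,q}(\Omega)$ is exactly
\[
k+1-m-j+1/q.
\]
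\end{theorem}

\begin{remark}
The loss is caused by a layer of width $O(h)$. In the last step of the proof of Theorem~\ref{th:jets}, one may take $s^0$ from $S_{p,p-1}(Q_3)$, where $p=k-m$. The approximant then has degree $p$ away from the patch boundaries, degree $p+m$ near them, and error $O(h^{p+1-j})$ in $W^{j,\infty}$. So raising the degree by $m$ in this layer restores the optimal order of degree $p$. By Theorem~\ref{th:lower} with $q=\infty$, no smaller increase does. A higher degree near interfaces has been used in planar computations; see \cite{CAR,WT}.
\end{remark}

\section{Smooth Splines in Arbitrary Dimension}\label{sec:nd}
We return to the general meshes of Section~\ref{sec:jets}, with $n\geq2$. A face need not have a polynomial chart with polynomial inverse, so the transfer of jets creates denominators. We cancel them with the weights.

\subsection{A continuous common denominator}
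Let $\mathbb Q_\mu$ denote the polynomials of degree at most $\mu$ in each variable.

\begin{lemma}\label{lem:weight}
There are an integer $\mu\geq1$ and a continuous positive function $\omega$ on $\overline\Omega$ with the following property. For every patch $T$, the function $\widehat\omega_T=\omega\circ F_T$ and the entries of $\widehat\omega_T\,DF_T$ and $\widehat\omega_T\,(DF_T)^{-1}$ belong to $\mathbb Q_\mu$. The integer $\mu$ is bounded in terms of $n$, the degrees of the $P_T$ and $W_T$, and the largest number of patches meeting one patch.
\end{lemma}
\begin{proof}
The matrix $B_T=W_T^2DF_T$ is polynomial. Hence $b_T=\pm W_T^2\det B_T$ is a common denominator for $DF_T$ and its inverse. Choose the sign so that $b_T>0$ on $Q_n$.

We extend $b_T$ from $T$ to a function $\omega^T$ on $\overline\Omega$. On patches disjoint from $T$, set $\omega^T=1$. If $T'\cap T=f\neq\varnothing$, use coordinates $(x,y)$ on $T'$ with $f=\{y=0\}$, and set
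\[
\omega^T=\lambda(y)\,b_T|_f(x)+1-\lambda(y),\qquad\lambda(y)=\prod_a(1-y_a).
\]
This function is positive, and it equals $b_T$ when $T'=T$.

Let $g$ be a face of $T'$. If $g$ misses $T$, then some $y_a$ equals $1$ on $g$, and $\omega^T=1$ there. Otherwise the restriction to $g$ is given by the same formula, with $g$ and $g\cap T$ in place of $T'$ and $f$. In both cases it depends only on $g$. So $\omega^T$ is continuous, and $\omega=\prod_T\omega^T$ has the required properties.
\end{proof}

\subsection{Approximation for arbitrary parametrizations}
\begin{theorem}\label{th:general}
For any mesh as in Section~\ref{sec:jets}, take $\mu$ from Lemma~\ref{lem:weight}, and put
\[
R=(2^{n-1}-1)m,\qquad c=3\mu R.
\]
Let $m\leq\rho\leq k-c-R-1$ and $h\leq1/(k+2)$. Then, for $u\in C^{k+1}(\mathbb R^n)$, $0\leq j\leq m+1$ and $1\leq q\leq\infty$,
\[
\inf_{v\in V^m_{k,\rho}}\|u-v\|_{W^{j,q}(\Omega)}\leq Ch^{k+1-c-j+1/q}\|u\|_{C^{k+1}(\overline\Omega)}.
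\]
\end{theorem}
\begin{proof}
Put $p=k-c$, so that $p\geq R+m+1>r_0$. We may assume $\rho=p-R-1$. For $1\leq\ell\leq n$, define
\[
M_\ell=3\sum_{a=\ell}^{n-1}r_a,\qquad k_\ell=p+\mu(M_1-M_\ell),\qquad\rho_\ell=p-1-\sum_{a=1}^{\ell-1}r_a.
\]
Then $M_n=0$, $k_n=k$ and $\rho_n=\rho$. For each face $f$, choose a patch $T_f\supseteq f$, and let $\Phi_f$ be $F_{T_f}$ composed with a symmetry of the cube. If $\dim f=\ell\geq1$, set
\[
\omega_f=(\omega\circ F_f)^{M_\ell},\qquad\mathbb S_{f,\beta}=S_{k_\ell,\rho_\ell}(Q_\ell).
\]
By Theorem~\ref{th:jets}, it suffices to check \eqref{eq:adm} for $e\subsetneq f$ with $i=\dim e\geq1$.

On any patch $T$, let $\mathcal R_a=\widehat\omega_T^{-a}\mathbb Q_{\mu a}$. These spaces increase with $a$, and
\[
\mathcal R_a\mathcal R_b\subseteq\mathcal R_{a+b},\qquad\partial\mathcal R_a\subseteq\mathcal R_{a+1}.
\]
The entries of $DF_T$ and $(DF_T)^{-1}$ lie in $\mathcal R_1$. On $e$, put $w=\omega\circ F_e$ and
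\[
\mathcal F_a=w^{M_i-a}\,S_{k_i+\mu a,\,\rho_{i+1}}(Q_i).
\]
These spaces also increase with $a$. Since $\omega$ is continuous, $\widehat\omega_T$ restricts to the same $w$ from every patch $T\supset e$. Hence $\mathcal R_a|_e\cdot\mathcal F_b\subseteq\mathcal F_{a+b}$ for all such patches.

Now follow a derivative of order $t\leq r_i$ along $e$ through three steps.
\begin{enumerate}
\item The derivatives of $G_e\circ\Phi_e$ of order $t$ lie in $\mathcal F_t$, because $g_{e,\beta}\in w^{M_i}S_{k_i,\rho_i}$ and $\rho_i-r_i=\rho_{i+1}$.
\item A physical derivative of order $t$ is a combination of derivatives of order $b\leq t$ in the chart $\Phi_e$, with coefficients in $\mathcal R_{2t-b}$. So $D^tG_e$ has components in $\mathcal F_{2t}$.
\item A derivative of order $t$ in the chart $\Phi_f$ is a combination of physical derivatives of order at most $t$, with coefficients in $\mathcal R_t$. So the derivatives of $G_e\circ\Phi_f$ of order $t$ lie in $\mathcal F_{3t}$.
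\end{enumerate}
Finally, a derivative of order $b$ of $\widehat\omega_{T_f}^{-M_\ell}$ lies in $\widehat\omega_{T_f}^{-M_\ell}\mathcal R_b$. Leibniz's rule applied to \eqref{eq:H} therefore gives
\[
\partial_{x''}^\gamma H_{e,\beta}|_e\in w^{-M_\ell}\mathcal F_{3r_i}=w^{M_{i+1}-M_\ell}S_{k_{i+1},\rho_{i+1}}(Q_i)\subseteq S_{k_\ell,\rho_\ell}(Q_i).
\]
The last inclusion holds because $M_{i+1}\geq M_\ell$, $k_{i+1}+\mu(M_{i+1}-M_\ell)=k_\ell$ and $\rho_{i+1}\geq\rho_\ell$.
\end{proof}

\begin{remark}
Theorem~\ref{th:lower} shows that some loss in Theorem~\ref{th:general} is unavoidable, but we do not claim that $c$ is close to the best value. Trilinear meshes with planar interfaces that are not parallelograms are covered only by Theorem~\ref{th:general}, and their exact order remains open. For $2m\leq k\leq5m$ we prove only the lower bound. All constants $C$ depend on the coarse mesh, and no essential boundary conditions are imposed.
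\end{remark}

\begin{thebibliography}{99}
\bibitem{BJM1} K.~Birner, B.~J\"uttler and A.~Mantzaflaris. Bases and dimensions of $C^1$-smooth isogeometric splines on volumetric two-patch domains. \emph{Graph. Models} 99 (2018).
\bibitem{BJM2} K.~Birner, B.~J\"uttler and A.~Mantzaflaris. Approximation power of $C^1$-smooth isogeometric splines on volumetric two-patch domains. In \emph{Isogeometric Analysis and Applications 2018}, Springer, 2021.
\bibitem{BK} K.~Birner and M.~Kapl. The space of $C^1$-smooth isogeometric spline functions on trilinearly parameterized volumetric two-patch domains. \emph{Comput. Aided Geom. Design} 70 (2019).
\bibitem{BD} C.~de Boor and R.~DeVore. Approximation by smooth multivariate splines. \emph{Trans. Amer. Math. Soc.} 276 (1983), 775--788.
\bibitem{BS} S.~C.~Brenner and L.-Y.~Sung. $C^0$ interior penalty methods for fourth order elliptic boundary value problems on polygonal domains. \emph{J. Sci. Comput.} 22/23 (2005).
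\bibitem{CAR} C.~L.~Chan, C.~Anitescu and T.~Rabczuk. Isogeometric analysis with strong multipatch $C^1$-coupling. \emph{Comput. Aided Geom. Design} 62 (2018).
\bibitem{CH} L.~Chen and X.~Huang. Geometric decompositions of the simplicial lattice and smooth finite elements in arbitrary dimension. arXiv:2111.10712, 2021.
\bibitem{CST} A.~Collin, G.~Sangalli and T.~Takacs. Analysis-suitable $G^1$ multi-patch parametrizations for $C^1$ isogeometric spaces. \emph{Comput. Aided Geom. Design} 47 (2016).
\bibitem{HLW} J.~Hu, T.~Lin and Q.~Wu. A construction of $C^r$ conforming finite element spaces in any dimension. \emph{Found. Comput. Math.} 24 (2024).
\bibitem{HSTT} T.~J.~R.~Hughes, G.~Sangalli, T.~Takacs and D.~Toshniwal. Smooth multi-patch discretizations in isogeometric analysis. In \emph{Handbook of Numerical Analysis} 22, Elsevier, 2021.
\bibitem{KST} M.~Kapl, G.~Sangalli and T.~Takacs. A family of $C^1$ quadrilateral finite elements. \emph{Adv. Comput. Math.} 47 (2021).
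\bibitem{KV2} M.~Kapl and V.~Vitrih. $C^s$-smooth isogeometric spline spaces over planar bilinear multi-patch parameterizations. \emph{Adv. Comput. Math.} 47 (2021).
\bibitem{KV3} M.~Kapl and V.~Vitrih. $C^1$ isogeometric spline space for trilinearly parameterized multi-patch volumes. \emph{Comput. Math. Appl.} 117 (2022).
\bibitem{Peters} J.~Peters. Refinable tri-variate $C^1$ splines for box-complexes including irregular points and irregular edges. \emph{Comput. Aided Geom. Design} 80 (2020).
\bibitem{Sch} L.~L.~Schumaker. \emph{Spline Functions: Basic Theory}, 3rd ed. Cambridge University Press, 2007.
\bibitem{WT} P.~Weinm\"uller and T.~Takacs. Construction of approximate $C^1$ bases for isogeometric analysis on two-patch domains. \emph{Comput. Methods Appl. Mech. Engrg.} 385 (2021).
\end{thebibliography}
\end{document}
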